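\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Po{\operatorname{Po}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\gam{\gamma}
\newcommand\gd{\delta}
\newcommand\gl{\lambda}
\newcommand\gs{\sigma}
\newcommand\gth{\theta}
\newcommand\eps{\varepsilon}
\newcommand\fS{\mathfrak S}
\newcommand\hTn{\widehat\Upsilon_n}
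\newcommand\cB{\mathcal B}
\newcommand\hB{\widehat{\mathcal B}}
\newcommand\hgb{\hat\beta}
\newcommand\hgam{\hat\gamma}

\title[Local limit theorems for fringe trees]
{Uniform local limit theorems for fringe trees of Patricia tries
and compressed binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the number of fringe trees of a given type in a Patricia trie built
from $n$ independent strings with an arbitrary non-atomic distribution. The main
result is a local limit theorem with error at most $C/\gs^2$, where $\gs^2$ is
the variance and $C$ is an absolute constant, independent of the source, of $n$
and of the fringe tree. There are similar bounds in total variation and for all
cumulants. We prove the same results for compressed binary search trees. This
strengthens the central limit theorems of Ischebeck and Janson, which concern
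fixed fringe trees and fixed memoryless sources.

We also answer three questions by Janson. For compressed binary search trees we
prove convergence of all moments and find the asymptotic variance. For Patricia
tries we determine when the mean may be replaced by its leading term in the
central limit theorem; this is possible for only finitely many values of the
bias.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper is about fringe trees in two random full binary trees obtained by
compression, the Patricia trie $\hTn$ and the compressed binary search tree
$\hB_n$. (See Section~\ref{SSdef} for definitions.) Janson
\cite[Theorems 3.1 and 5.1]{J} showed that in both of them, the number of fringe
trees equal to a given tree $t$ is asymptotically normal. For Patricia tries the
normality is due to Ischebeck \cite{I}, and rests on \cite{Jtries}. In these
theorems $t$ is fixed, and the strings in the trie consist of independent letters
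with a fixed distribution.

We remove both restrictions, and replace convergence in distribution by a local
limit theorem. Let $X$ be the number of fringe trees that belong to a set $\fS$
of trees, all with the same number of leaves. Let $\gs^2:=\Var X>0$, and put
$g_X(k):=(2\pi\gs^2)^{-1/2}e^{-(k-\E X)^2/2\gs^2}$. We show that
\begin{align}
\sup_{k\in\mathbb Z}\bigl|\P(X=k)-g_X(k)\bigr|&\le C\gs^{-2},\label{llt}\\
\sum_{k\in\mathbb Z}\bigl|\P(X=k)-g_X(k)\bigr|&\le C\gs^{-1},\label{tv}\\
|\kappa_r(X)|&\le C^r r!\,(1+\gs^2),\qquad r\ge2,\label{cum}
\end{align}
where $\kappa_r$ is the $r$th cumulant and $C$ is an \emph{absolute} constant.
This holds for all $n$ and $\fS$, both for Patricia tries from an arbitrary
non-atomic source (Theorem~\ref{TP}) and for compressed binary search trees
(Theorem~\ref{TB}).

By \eqref{tv}, the Kolmogorov distance from $(X-\E X)/\gs$ to $N(0,1)$ is
$O(1/(1+\gs))$. This is the exact order in every instance, since Chebyshev's
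inequality shows that $X$ has an atom of at least this order. Thus, however the
parameters vary, $X$ is asymptotically normal if and only if $\gs\to\infty$, and
then all moments converge by \eqref{cum}.

Three questions are attached to the two theorems in \cite{J}. Convergence of all
moments for $\hB_n$ is conjectured after \cite[Theorem 5.1]{J}, and
\cite[Problem 5.4]{J} asks for the asymptotic variance; both are settled by
Theorem~\ref{TB}. Further, \cite[Remark 3.2]{J} asks whether the error in the
asymptotic formula for the mean in $\hTn$ can fail to be $o(\sqrt n)$.
Theorem~\ref{Tmean} shows that it fails for all but finitely many memoryless
sources. The corresponding phenomenon for the size of a trie is known from
Flajolet, Roux and Vall\'ee \cite{FRV}.

The model for \eqref{llt} is the theorem of Hwang and Janson \cite{HwJ}, who
proved this bound for the number of occupied urns with arbitrary urn
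probabilities; see also Barbour \cite{Barbour}. Like them we use Poissonization
and a saddle point. In our case the Poissonized count is not a sum of independent
indicators, its variance may be much smaller than its mean, and the number of
leaves of the fringe trees is unbounded. For binary search trees we use the
Riccati equation method of Flajolet, Gourdon and Mart\'\i nez \cite{FGM}.

\begin{remark}
For uncompressed binary search trees, fringe trees of growing size are treated by
Fuchs \cite{Fuchs} and Chang and Fuchs \cite{CF}, with rates and local limit
theorems, and by Holmgren and Janson \cite{HoJ}. The height of Patricia tries
from arbitrary non-atomic sources is studied in \cite{AMN}. A central limit
theorem for the critical beta-splitting tree, another model in \cite{J}, is given
in \cite{BCM}.
\end{remark}

\subsection{The trees}\label{SSdef}
The \emph{compression} of a binary tree is the full binary tree that remains when
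the nodes of outdegree 1 are suppressed.

A \emph{source} is a non-atomic probability measure $P$ on
$\{0,1\}^{\mathbb N}$; the absence of atoms says precisely that independent
strings are a.s.\ distinct. The \emph{trie} of a finite set of strings consists
of the shortest prefix of each string that it shares with no other, together with
all prefixes of these. The \emph{Patricia trie} $\hTn$ is the compression of the
trie of $n$ independent strings with distribution $P$. The source is
\emph{memoryless} if the bits are independent, and equal to 1 with probability
$p\in(0,1)$ and to 0 with probability $q:=1-p$.

The \emph{binary search tree} $\cB_n$ is obtained by inserting $n$ distinct items
in uniformly random order. Its compression is $\hB_n$.

\subsection{Fringe trees}
The \emph{fringe tree} at a node is formed by the node and its descendants.
Throughout, $\fS$ is a non-empty set of full binary trees with $m$ leaves each,
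and $N_\fS(T)$ is the number of fringe trees of $T$ that belong to $\fS$. We write
$N_t$ when $\fS=\{t\}$. Taking all trees with $m$ leaves gives the count $N_m$ in
\cite{J}.

\section{Preliminaries}

\subsection{Notation and standard inequalities}
We let $c$ and $C$ denote positive constants that may change from line to line.
They, and the constants in $O$ and $\asymp$, are absolute unless we say otherwise.

Let $\Po(\nu;j):=e^{-\nu}\nu^j/j!$, and $\Po(\nu;j):=0$ for $j<0$. This is
unimodal in $j$ and at most $\nu^{-1/2}$. Moreover,
$\Po(\nu;j)\le\Po(j;j)\asymp j^{-1/2}$ for $j\ge1$. If $Y\sim\Po(\nu)$, $m\ge2$
and $x\ge0$, then the Chernoff bounds give
\begin{equation}\label{chernoff}
\begin{aligned}
\P(Y\le m)&\le Ce^{-cx} &&\text{if }\nu\ge m+x\sqrt m,\\
\P(Y\ge m-1)&\le Ce^{-cx} &&\text{if }\nu\le m-x\sqrt m.
\end{aligned}
\end{equation}

We use two inequalities for finitely many independent bits. The van den
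Berg--Kesten inequality \cite{BK} says that the probability that two increasing
events occur disjointly is at most the product of their probabilities. The
Efron--Stein inequality \cite[Theorem 3.1]{BLM} says that
$\Var f\le\sum_i\E(f-f_i)^2$ whenever $f_i$ does not depend on the $i$th bit.

\subsection{A Fourier lemma}

\begin{lemma}\label{LF}
Let $X$ be a bounded integer-valued random variable with variance $\gs^2$, and let
$U\ge1$. Suppose that $\E e^{wX}\ne0$ for complex $|w|\le c_0$, and that
\begin{align}
\bigl|\log\E e^{w(X-\E X)}\bigr|&\le C_0U,&&|w|\le c_0,\label{A}\\
\bigl|\E e^{\ii\gth X}\bigr|&\le C_0\exp\bigl(-c_0|\gth|^{5/2}U\bigr),
&&-\pi\le\gth\le\pi,\label{B}
\end{align}
where the logarithm is analytic and vanishes at $0$. Then $1+\gs^2\asymp U$ and,
if $\gs>0$, \eqref{llt}--\eqref{cum} hold. The constants depend only on $c_0$ and
$C_0$.
\end{lemma}

\begin{proof}
Cauchy's estimates give $|\kappa_r|\le C^rr!\,U$ for $r\ge2$. For small $\gth$
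they also give
\[
\E e^{\ii\gth(X-\E X)}=e^{-\gs^2\gth^2/2+R(\gth)},\qquad
|R^{(j)}(\gth)|\le CU|\gth|^{3-j},\quad j=0,1,2.
\]
Comparison with \eqref{B} at a small fixed $\gth$ shows that $\gs^2\ge cU-C$.
Hence $1+\gs^2\asymp U$, and \eqref{cum} follows.

The other claims are trivial for $\gs<1$, so let $\gs\ge1$. Put
$D(\gth):=e^{-\gs^2\gth^2/2}(e^{R(\gth)}-1)$. For a small fixed $\gth_0$ we have
$|D^{(j)}(\gth)|\le C\gs^{j-1}e^{-\gs^2\gth^2/8}$ when $|\gth|\le\gth_0$ and
$j\le2$. Write $k=\E X+x\gs$. By Fourier inversion and \eqref{B},
\[
\P(X=k)-g_X(k)=\frac1{2\pi}\int_{-\gth_0}^{\gth_0}D(\gth)e^{-\ii\gth x\gs}\dd\gth
+O\bigl(e^{-c\gs^2}\bigr)
=O\Bigl(\frac{\gs^{-2}}{1+x^2}+e^{-c\gs^2}\Bigr),
\]
where we integrate by parts twice if $|x|>1$. This gives \eqref{llt}. For
\eqref{tv}, sum over the $k$ with $|x|\le\gs$ and use Chebyshev's inequality for
the rest.
\end{proof}

\section{Patricia tries}\label{SPat}

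In this section $m\ge2$; for $m=1$ the count is $n$. Let $\mu$ and $V$ be the mean
and variance of $N_\fS$ when the number of strings has the distribution $\Po(n)$.

\begin{theorem}\label{TP}
For every source, every $n\ge1$ and every $\fS$, the variable $X=N_\fS(\hTn)$
satisfies
\begin{equation}\label{tp}
\E X=\mu+O(1),\qquad 1+\Var X\asymp1+V.
\end{equation}
Unless $X$ is a.s.\ constant, \eqref{llt}--\eqref{cum} hold. All constants are
absolute.
\end{theorem}

We apply Lemma~\ref{LF} with $U=1+V$. Section~\ref{SSPo} treats the Poisson model,
and Sections \ref{SSA} and \ref{SSB} prove \eqref{A} and \eqref{B}.

\subsection{The Poisson model}\label{SSPo}
We call a finite word $\ga$ a \emph{node}, and identify it with the set of strings
that begin with it. Thus $\gb\subseteq\ga$ means that $\gb$ is $\ga$ or a
descendant of $\ga$. An \emph{antichain} is a set of disjoint nodes.

Let the strings form a Poisson process with intensity $\gl P$. We use $\P$ and
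$\E$ for this model, and $\E_n$ for the model with exactly $n$ strings. A set $D$
has \emph{mass} $\gl_D:=\gl P(D)$ and contains $M_D\sim\Po(\gl_D)$ strings. Since
$P$ has no atoms, only finitely many nodes have mass above any positive number.

Let $I_\ga$ be the indicator that $\ga0$ and $\ga1$ are both occupied and that the
Patricia trie of the strings in $\ga$ belongs to $\fS$. Our count is
$\sum_\ga I_\ga$. The proof uses only the following properties.
\begin{enumerate}
\item[(P1)] $I_\ga$ is a function of the set of strings in $\ga$, and $I_\ga=1$
implies $M_\ga=m$.
\item[(P2)] $I_\ga I_\gb=0$ if $\gb\subsetneq\ga$.
\end{enumerate}
They remain true if we replace $I_\ga$ by 0 for all words longer than $d$. As
$d\to\infty$, all quantities in the theorem converge, by dominated convergence. We
may thus assume that $I_\ga=0$ except for finitely many $\ga$, and use induction
towards the root.

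Define
\[
N_\ga:=\sum_{\gb\subseteq\ga}I_\gb,\quad a_\ga:=\E I_\ga,\quad
b_\ga:=\P(N_\ga=0),\quad \mu_\ga:=\E N_\ga,\quad V_\ga:=\Var N_\ga.
\]
We omit the subscript of $M$, $N$, $\mu$ and $V$ at the root. For an antichain
$A$, let $I_A:=\prod_{\ga\in A}I_\ga$ and $a_A:=\prod_{\ga\in A}a_\ga$. By (P2) and
independence, $Z_\ga:=\E(1+z)^{N_\ga}$ satisfies
\begin{equation}\label{rec}
Z_\ga=\sum_Az^{|A|}a_A=Z_{\ga0}Z_{\ga1}+za_\ga,
\end{equation}
where $A$ runs over the antichains of nodes contained in $\ga$. This is an
independence polynomial, and the inductions below that show $Z_\ga\ne0$ are of a
kind familiar in that theory, see \cite{SS}.

\begin{lemma}\label{L1}
For every node $\ga$ and all integers $j,r\ge0$,
\begin{gather}
\mu_\ga-\mu_\ga^2\le V_\ga\le\mu_\ga\le\gl_\ga/m,\qquad b_\ga\le e^{-\mu_\ga},
\qquad b_\ga\mu_\ga^2\le\min(1,\mu_\ga)V_\ga,\label{basic}\\
\P(N_\ga\ge j+r)\le\P(N_\ga\ge j)\P(N_\ga\ge r),\qquad
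\P(N_\ga\ge r)\le\mu_\ga^r/r!,\label{bk}\\
\P(N_\ga<j)\P(N_\ga\ge j)\le j\P(N_\ga=j).\label{es}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{rec}, $\E\binom{N_\ga}r\le\mu_\ga^r/r!$. This gives $V_\ga\le\mu_\ga$ and
the second part of \eqref{bk}. Further, $N_\ga^2\ge N_\ga$ and $mN_\ga\le M_\ga$.
Induction and $b_\ga=b_{\ga0}b_{\ga1}-a_\ga\le b_{\ga0}b_{\ga1}e^{-a_\ga}$ give
$b_\ga\le e^{-\mu_\ga}$. The Cauchy--Schwarz inequality gives
$\mu_\ga^2\le(1-b_\ga)(V_\ga+\mu_\ga^2)$, and $1-b_\ga\le\min(1,\mu_\ga)$. This
proves \eqref{basic}.

Mark the nodes $\gb$ independently, with probabilities
$a_\gb/(b_{\gb0}b_{\gb1})\le1$, and let $N'_\ga$ be the largest size of an
antichain of marked nodes in $\ga$. The generating functions of these variables
satisfy the recursion \eqref{rec}, so $N'_\ga$ has the distribution of $N_\ga$. An
antichain of size $j+r$ splits into two of sizes $j$ and $r$, so the van den
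Berg--Kesten inequality gives \eqref{bk}. Finally, removing one mark changes
$\mathbf 1\{N'_\ga\ge j\}$ only if $N'_\ga=j$ and the mark belongs to every marked
antichain of size $j$. There are at most $j$ such marks, and the Efron--Stein
inequality gives \eqref{es}.
\end{proof}

For $K\ge5$, call $\ga$ \emph{$K$-large} if $\mu_\ga>K$. The maximal nodes that
are not $K$-large are the \emph{$K$-blocks}; they form a finite partition of the
set of strings. The next lemma bounds the effect of the large nodes by the
variance rather than by the mean. It also applies with any node as the root.

\begin{lemma}\label{L2}
For $K\ge5$,
\[
V\le\sum_{K\text{-blocks }\gb}V_\gb\le4V,\qquad
\sum_{K\text{-large }\ga}a_\ga e^{\mu_\ga/4}\le Ce^{-K/2}V.
\]
\end{lemma}

\begin{proof}
We may assume that the root is $K$-large. Let $W$ be the sum over blocks. By (P2),
\[
V_\ga=V_{\ga0}+V_{\ga1}+a_\ga(1-a_\ga-2\mu_{\ga0}-2\mu_{\ga1}).
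\]
If $\ga$ is large, then $\mu_{\ga0}+\mu_{\ga1}>4$, so the last term is at most 0.
Hence $V\le W$.

Let $\gb$ be a block and $\gb'$ its sibling. The events $\{I_\ga=1\}$ with
$\ga\supsetneq\gb$ are disjoint and imply $N_\gb=N_{\gb'}=0$. Since one of
$\mu_\gb$ and $\mu_{\gb'}$ exceeds 2, \eqref{basic} yields
\[
\Cov(N,N_\gb)=V_\gb-\mu_\gb\sum_{\ga\supsetneq\gb}a_\ga
\ge V_\gb-\mu_\gb b_\gb b_{\gb'}\ge V_\gb/2.
\]
Summing over $\gb$ and using the Cauchy--Schwarz inequality, we get
$W/2\le\sqrt{VW}$. Thus $W\le4V$.

Now let $\gam$ be 5-large. Let $S$ and $W(\gam)$ be the sums of $\mu_\gb$ and of
$V_\gb$ over the 5-blocks $\gb\subset\gam$. There are at most $S/4$ minimal 5-large
nodes in $\gam$, and the sum of $a_\ga$ along any chain is at most 1. Hence
$\mu_\gam\le S+S/4$, and in particular $S>4$. We claim that
\begin{equation}\label{bb}
b_{\gam0}b_{\gam1}\le\prod_{\gb}b_\gb\le CW(\gam)e^{-S}\le CW(\gam)e^{-4\mu_\gam/5}.
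\end{equation}
Indeed, if some block has $\mu_\gb\ge1/2$, use $b_\gb\le4V_\gb$ for it and
$b_\gb\le e^{-\mu_\gb}$ for the others. Otherwise $W(\gam)\ge S/2\ge1$ by
\eqref{basic}, and we use $b_\gb\le e^{-\mu_\gb}$ for all blocks.

We have $\sum_{\ga\supseteq\gam}a_\ga\le b_{\gam0}b_{\gam1}$. For $x\ge5$, summing
\eqref{bb} over the minimal $x$-large nodes therefore gives
$\sum_{\mu_\ga>x}a_\ga\le Ce^{-4x/5}V$. Use this for $x=K,K+1,\dots$.
\end{proof}

From now on $z=e^w-1$.

\begin{lemma}\label{L3}
For $|w|\le c$ we have $\E e^{wN}\ne0$ and $|\log\E e^{wN}-\mu w|\le C|w|^2V$.
\end{lemma}

\begin{proof}
We show by induction that
\begin{equation}\label{l3}
|\log Z_\gam-\mu_\gam w|\le C|w|V_\gam,\qquad |\log Z_\gam|\le\mu_\gam/4.
\end{equation}
The second bound follows from the first when $c$ is small, since
$V_\gam\le\mu_\gam$.

If $\mu_\gam\le5$, then \eqref{bk} and Chebyshev's inequality give
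$\P(N_\gam\ge7+r)\le V_\gam5^r/r!$. Hence
$\E[(N_\gam-\mu_\gam)^2e^{N_\gam}]\le CV_\gam$. Thus
$\E e^{w(N_\gam-\mu_\gam)}=1+O(|w|^2V_\gam)$, which gives \eqref{l3}.

Let $\gam$ be 5-large. For each 5-large $\ga\subseteq\gam$, write \eqref{rec} as
$Z_\ga=Z_{\ga0}Z_{\ga1}(1+r_\ga)$. The second bound in the induction hypothesis,
and $a_\ga\le b_{\ga0}b_{\ga1}\le e^{1-\mu_\ga}$, give
$|r_\ga|\le|z|a_\ga e^{\mu_\ga/4}\le1/2$. Summing over the 5-blocks $\gb$ and the
5-large nodes $\ga$ in $\gam$, we have
\[
\log Z_\gam-\mu_\gam w=\sum_\gb(\log Z_\gb-\mu_\gb w)
+\sum_\ga\bigl(\log(1+r_\ga)-a_\ga w\bigr).
\]
By the first case and Lemma~\ref{L2}, this is $O(|w|V_\gam)$ with an absolute
constant. This proves \eqref{l3}. The lemma follows by the Schwarz lemma, since
$\log\E e^{wN}-\mu w$ has a double zero at 0.
\end{proof}

\subsection{The moment generating function}\label{SSA}
Take $\gl=n$. By (P1), changing the intensity to $ne^\zeta$ replaces $a_\ga$ by
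\[
a_\ga(\zeta):=a_\ga\exp\bigl(m\zeta-\gl_\ga(e^\zeta-1)\bigr).
\]
For complex $\zeta$, define $Z_\ga(\zeta,w)$ by \eqref{rec} with these weights, and
write $Z(\zeta,w)$ at the root.

\begin{lemma}\label{L4}
There is an absolute $\gd\in(0,10^{-3}]$ such that
\begin{equation}\label{l4a}
\sum_\ga a_\ga e^{\gd\gl_\ga/m}\le Cn/m
\end{equation}
and such that, for $|\zeta|\le\gd/\sqrt m$ and $|w|\le c$, we have
$Z(\zeta,w)=e^{L(\zeta,w)}$ with $L$ analytic and $|L(\zeta,w)|\le C|w|n/m$.
\end{lemma}

\begin{proof}
Let $\xi_\ga:=|\gl_\ga-m|/\sqrt m$. By \eqref{chernoff},
$a_\ga\le Ce^{-c\xi_\ga}$. We claim that for every node $\gam$ and $x\ge0$,
\begin{equation}\label{l4b}
\sum_{\ga\subseteq\gam,\ \xi_\ga\ge x}a_\ga\le Ce^{-cx}\gl_\gam/m.
\end{equation}
Each $\ga\subseteq\gam$ of mass at least $m+x\sqrt m$ contains a minimal such node
$\gb$. There are at most $\gl_\gam/m$ of these, and
$\sum_{\ga\supseteq\gb}a_\ga\le\P(M_\gb\le m)\le Ce^{-cx}$. Each
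$\ga\subseteq\gam$ of mass at most $m-x\sqrt m$ lies in a maximal such node
$\gb\subseteq\gam$. These are disjoint, and
\[
m\mu_\gb\le\E[M_\gb;M_\gb\ge m]=\gl_\gb\P(M_\gb\ge m-1)\le Ce^{-cx}\gl_\gb.
\]
This proves \eqref{l4b}.

Consequently, if $\gd$ is small, then $a^*_\ga:=a_\ga e^{3\gd(1+\xi_\ga)}$ satisfies
$a_\ga^*\le C$ and $\sum_{\ga\subseteq\gam}a_\ga^*\le C\gl_\gam/m$. Since
$\gl_\ga/m\le1+\xi_\ga$, we have for $|\zeta|\le\gd/\sqrt m$
\[
|a_\ga(\zeta)|e^{\gd\gl_\ga/m}
\le a_\ga\exp\bigl(|m-\gl_\ga||\zeta|+\gl_\ga|\zeta|^2+\gd\gl_\ga/m\bigr)\le a_\ga^*.
\]
This gives \eqref{l4a}. Suppose inductively that $|\log Z_\ga|\le\gd\gl_\ga/m$ for
all $\ga\subsetneq\gam$. For $\ga\subseteq\gam$ we then have
$Z_\ga=Z_{\ga0}Z_{\ga1}(1+r_\ga)$ with $|r_\ga|\le|z|a_\ga^*\le1/2$. Hence
$\log Z_\gam:=\sum_{\ga\subseteq\gam}\log(1+r_\ga)$ has modulus at most
$C|w|\gl_\gam/m\le\gd\gl_\gam/m$, when $c$ is small.
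\end{proof}

The bound $n/m$ may be far larger than $V$. We obtain the estimate that we need by
interpolating between Lemmas \ref{L3} and \ref{L4}. Put $s_0:=\gd/(4\sqrt m)$.

\begin{lemma}\label{L5}
For $|w|\le c$ we have $|\partial_\zeta L(0,w)|\le C|w|\sqrt{nV}$.
\end{lemma}

\begin{proof}
If $V=0$, then $N=0$ a.s.\ and $L=0$. Assume $V>0$. For real $|x|\le s_0$, let
$\mu[x]=\partial_wL(x,0)$ and $V[x]=\partial_w^2L(x,0)$ be the mean and variance at
intensity $ne^x$, and let $G(x):=L(x,w)-w\mu[x]$. By Lemma~\ref{L4} and Cauchy's
estimates, $V[x]$ and $G(x)$ have second derivatives $O(n)$. Since $V[-x]\ge0$,
Lemma~\ref{L3} gives
\[
|G(x)|\le CV[x]\le C\bigl(V[x]+V[-x]\bigr)\le C(V+nx^2).
\]
Take $x:=s_0\sqrt{mV/n}$, which is at most $s_0$ by \eqref{basic}. Then
\[
|G'(0)|\le\bigl(|G(x)|+|G(0)|\bigr)/x+Cnx\le C\sqrt{nV}.
\]
The derivative of $\mu[x]$ at 0 is $\sum_\ga a_\ga(m-\gl_\ga)=\Cov(N,M)$, which has
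modulus at most $\sqrt{nV}$. The factor $|w|$ comes from the Schwarz lemma.
\end{proof}

\begin{lemma}\label{L6}
We have $\E_nN=\mu+O(1)$, and \eqref{A} holds for $N$ under $\E_n$ with $U=1+V$.
\end{lemma}

\begin{proof}
Both $N$ and $\mu$ are at most $n/m$, so we may assume that $n/m$ is large. Let
$\Phi(\zeta):=n(e^\zeta-1-\zeta)+L(\zeta,w)$. We first show that, for $|w|\le c$,
\begin{equation}\label{trunc}
\E_ne^{wN}=\frac1{2\pi\Po(n;n)}\int_{-s_0}^{s_0}e^{\Phi(\ii s)}\dd s
+O\bigl(e^{-cn/m}\bigr).
\end{equation}
For an antichain $A$, put $\nu_A:=n-\sum_{\ga\in A}\gl_\ga$ and $j_A:=n-m|A|$. Then
$\E_ne^{wN}=\sum_Az^{|A|}\E_nI_A$, where
\begin{equation}\label{EIA}
\E_nI_A=a_A\frac{\Po(\nu_A;j_A)}{\Po(n;n)}
=\frac{a_A}{2\pi\Po(n;n)}\int_{-\pi}^{\pi}e^{\nu_A(e^{\ii s}-1)-\ii j_As}\dd s.
\end{equation}
Restricting all these integrals to $|s|\le s_0$ gives the main term in
\eqref{trunc}. If $\nu_A\ge n/2$, the restriction changes \eqref{EIA} by
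$O(a_Ae^{-cn/m})$. These errors are acceptable, because
$\sum_A|z|^{|A|}a_A\le e^{|z|n/m}$.

For the remaining $A$, \eqref{l4a} gives
\[
\sum_{\nu_A<n/2}|z|^{|A|}a_A
\le e^{-\gd n/2m}\prod_\ga\bigl(1+|z|a_\ga e^{\gd\gl_\ga/m}\bigr)\le e^{-\gd n/4m}.
\]
Their contribution to the main term is thus $O(\sqrt{n/m}\,e^{-\gd n/4m})$. Those
with $j_A\ge n/2$ have $\E_nI_A\le Ca_A$, and contribute $O(e^{-\gd n/4m})$ to
$\E_ne^{wN}$. Those with $j_A<n/2$ have $|A|>n/2m$, and contribute at most
$|z|^{n/2m}\E_n2^N\le(2|z|^{1/2})^{n/m}$. This proves \eqref{trunc}.

By Lemma~\ref{L4} and Cauchy's estimates, $|\Phi''/n-1|\le1/100$ on
$|\zeta|\le2s_0$ when $w$ is small. By Lemma~\ref{L5},
$|\Phi'(0)|/n\le C|w|\sqrt{V/n}\le s_0/200$. Thus
$\zeta\mapsto\zeta-\Phi'(\zeta)/n$ is a contraction of this disc. Its fixed point
$\zeta_w$ is a zero of $\Phi'$, is analytic in $w$, and satisfies
$|\zeta_w|\le2|\Phi'(0)|/n\le s_0/100$. By Lemmas \ref{L3} and \ref{L5},
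\begin{equation}\label{Psi}
\Phi(\zeta_w)=L(0,w)+O(n|\zeta_w|^2)=\mu w+O(|w|^2V).
\end{equation}

Replace the segment $[-\ii s_0,\ii s_0]$ by the two segments from its ends to
$\zeta_w$. On them, Taylor's formula gives
$\Phi(\zeta)-\Phi(\zeta_w)=-\frac n2|\zeta-\zeta_w|^2(1+\eta(\zeta))$ with
$|\eta(\zeta)|\le1/25$. Since $ns_0^2$ is large and
$2\pi\Po(n;n)\sim\sqrt{2\pi/n}$, the main term in \eqref{trunc} equals
$e^{\Phi(\zeta_w)}$ with a relative error at most $1/4$. Moreover,
$|\Phi(\zeta_w)|\le C|w|n/m$, so for small $w$ the error term in \eqref{trunc} is at
most $|e^{\Phi(\zeta_w)}|/4$. Hence $\log\E_ne^{wN}-\Phi(\zeta_w)$ is analytic and
bounded. Its derivative at 0 is then bounded too, and \eqref{Psi} gives both
claims.
\end{proof}

\subsection{The characteristic function}\label{SSB}
For $s,\gth\in[-\pi,\pi]$, let
$\varphi_\ga(s,\gth):=\E e^{\ii sM_\ga+\ii\gth N_\ga}$. We need a bound on
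$\varphi_\ga$ that is uniform in $s$. We first show that $M_\ga$ can vary while
$N_\ga$ stays fixed.

\begin{lemma}\label{L7}
For every node $\ga$, we have $1-|\varphi_\ga(s,\gth)|\ge cs^2\min(1,\gl_\ga)$.
\end{lemma}

\begin{proof}
Let $Y\sim\Po(\nu)$ with $\nu\le m+2$, and let $J_\nu:=[\nu-4\sqrt\nu,\,m-1]$.
Pairing consecutive values, we find
\begin{equation}\label{pair}
\begin{split}
\P(Y\in J_\nu)-\bigl|\E[e^{\ii sY};Y\in J_\nu]\bigr|
&\ge cs^2\sum_{j,j+1\in J_\nu}\min\bigl(\Po(\nu;j),\Po(\nu;j+1)\bigr)\\
&\ge cs^2\min(1,\nu).
\end{split}
\end{equation}
For the last step, use $j=0$ if $\nu\le16$. If $\nu>16$, use that
$\Po(\nu;j)\ge c\nu^{-1/2}$ on $[\nu-4\sqrt\nu,\nu-3]\subseteq J_\nu$. Since
$N_\ga=0$ when $M_\ga<m$, \eqref{pair} proves the lemma for $\gl_\ga\le m+2$.

Otherwise, let $\gam\subseteq\ga$ be a minimal node of mass greater than $m+2$.
Descend from $\gam$, always to a child of largest mass, until the discarded
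children first have total mass at least 1. Let $\gam'$ be the node reached and
$\gb$ its sibling. Then $\gl_\gb\le\gl_{\gam'}$ and $\gl_\gb+\gl_{\gam'}>m+1$. If
$\gl_\gb\ge1$, put $D:=\gb$. If $\gl_\gb<1$, put $D:=\gam\setminus\gam'$; then
$\gl_D<2$ and $\gl_{\gam'}>m$. In both cases $1\le\gl_D\le m+2$, and every node that
meets $D$ either lies in $D$ or contains $\gam'\cup\gb$.

The event $\mathcal E:=\{M_{\gam'}\ge\gl_{\gam'}+4\sqrt{\gl_{\gam'}}\}$ has
probability at least $c$, since $\gl_{\gam'}\ge1$. Suppose that $\mathcal E$ holds
and $M_D\in J_{\gl_D}$. In both cases, $M_D<m$ and $M_{\gam'}+M_\gb>m$. By (P1), no
node that meets $D$ is then counted, so $N_\ga$ equals a function of the strings
outside $D$. Condition on these strings, and apply \eqref{pair} to $M_D$ on
$\mathcal E$.
\end{proof}

\begin{lemma}\label{L8}
If $K\ge5$ and $\mu_\gb\le K$, then
$|\varphi_\gb(s,\gth)|\le\exp(-c_1K^{-8}\gth^2V_\gb)$ for all $s,\gth\in[-\pi,\pi]$,
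with an absolute $c_1\in(0,1]$.
\end{lemma}

\begin{proof}
We drop the subscript $\gb$. Let $(M',N')$ be an independent copy of $(M,N)$, and
put
\[
\Delta(s,\gth)^2:=1-|\varphi(s,\gth)|^2
=\tfrac12\E\bigl|1-e^{\ii s(M-M')+\ii\gth(N-N')}\bigr|^2.
\]
By Minkowski's inequality and the formula for the Poisson characteristic function,
\begin{equation}\label{tri}
\Delta(0,\gth)\le\Delta(s,\gth)+\Delta(s,0),\qquad
\Delta(s,0)^2\le\min(1,\gl s^2).
\end{equation}

Let $p_j:=\P(N=j)$, and let $k\le2K$ be an integer median of $N$. By \eqref{es},
$\P(N\le j)\le(2j+1)p_j$ for $0\le j\le k$, and $\P(N>k)\le(2k+2)p_{k+1}$. Thus
$p_k\ge c/K$ and $p_{k-1}+p_{k+1}\ge c\P(N\ne k)/K$. By \eqref{bk},
\[
V\le\E(N-k)^2\le k^2\P(N<k)+\E(N+1)^2\,\P(N>k)\le CK^2\P(N\ne k).
\]
Consequently,
\begin{equation}\label{d0}
\Delta(0,\gth)^2\ge c\gth^2p_k(p_{k-1}+p_{k+1})\ge cK^{-4}\gth^2V.
\end{equation}

Next we show, for $s\neq0$, that
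\begin{equation}\label{ds}
\Delta(s,\gth)^2\ge cK^{-4}\min(1,\gl s^2).
\end{equation}
Let $\eps$ be a small absolute multiple of $p_k$. If $\gl<\eps^{-2}$ or $|s|>\eps$,
then $s^2\min(1,\gl)\ge\eps^2\min(1,\gl s^2)$, and Lemma~\ref{L7} gives \eqref{ds}.
Otherwise, put $\eta:=\eps\min(1,|s|\sqrt\gl)$. Given $M'$, the integers $j$ with
$s(j-M')$ within $\eta$ of $2\pi\mathbb Z$ lie in intervals of length $2\eta/|s|$
that repeat with period $2\pi/|s|$. By unimodality, the probability that $M$ is one
of them is at most
\[
C\bigl(\eta/|s|+1\bigr)\bigl(\gl^{-1/2}+|s|\bigr)\le C\eps\le p_k/2.
\]
So with probability at least $p_k^2/2$, we have $N=N'=k$ while $s(M-M')$ is not
within $\eta$ of $2\pi\mathbb Z$. Hence $\Delta(s,\gth)^2\ge cp_k^2\eta^2$, which
gives \eqref{ds}.

By \eqref{tri} and \eqref{ds}, $\Delta(0,\gth)\le CK^2\Delta(s,\gth)$. Now use
\eqref{d0}.
\end{proof}

\begin{lemma}\label{L9}
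With $\gl=n$, we have $|\E_ne^{\ii\gth N}|\le C\exp(-c|\gth|^{5/2}V)$ for
$|\gth|\le\pi$.
\end{lemma}

\begin{proof}
Let $\gth\ne0$ and $K\ge5$. For a $K$-block $\gb$, put
$v_\gb:=c_1K^{-8}\gth^2V_\gb\le\min(1,\mu_\gb)$. For a set $B$ of blocks, let $v_B$,
$\gl_B$, $M_B$ and $N_B$ be the corresponding sums, and let
$f_B(j):=\E[e^{\ii\gth N_B};M_B=j]$. We claim that, with an absolute
$c_2\in(0,1/4]$,
\begin{equation}\label{fB}
|f_B(j)|\le Cn^{-1/2}e^{-c_2v_B},\qquad j\ge4n/5.
\end{equation}
The bound $|f_B(j)|\le\Po(\gl_B;j)$ suffices if $v_B\le9$. It also suffices if
$\gl_B\le n/2$, since then $\Po(\gl_B;j)\le e^{-cn}$ and $v_B\le n$.

In the remaining case, partition $B$ into $r\ge v_B/3$ groups $B_i$ with
$v_{B_i}\ge1$, and with masses $\nu_1\ge\dots\ge\nu_r\ge1$. Then
$f_B=f_{B_1}*\tilde f$, where $\tilde f:=f_{B_2}*\dots*f_{B_r}$, and
$\|f_{B_1}\|_\infty\le\nu_1^{-1/2}\le(2r/n)^{1/2}$. By Parseval's identity and
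Lemma~\ref{L8},
\[
\|\tilde f\|_2\le e^{2-r}\|f_{B_2}\|_2\le e^{2-r}\nu_2^{-1/4}.
\]
Furthermore, $|\tilde f|\le\Po(\nu;\cdot)$, where
$\nu:=\nu_2+\dots+\nu_r\le r\nu_2$. Use the Cauchy--Schwarz inequality within
distance $e^r\sqrt\nu$ of $\nu$, and Chebyshev's inequality outside. This gives
\[
\|\tilde f\|_1\le(3e^r\sqrt\nu)^{1/2}\|\tilde f\|_2+e^{-2r}\le Cr^{1/4}e^{-r/2},
\]
and \eqref{fB} follows.

Let $z=e^{\ii\gth}-1$, and expand the factors in
$e^{\ii\gth N}=\prod_\ga(1+zI_\ga)$ that belong to $K$-large nodes. By (P1) and
(P2),
\[
\E[e^{\ii\gth N};M=n]=\sum_Az^{|A|}a_Af_{B(A)}(n-m|A|).
\]
Here $A$ runs over the antichains of $K$-large nodes, and $B(A)$ is the set of
blocks disjoint from all nodes in $A$. We have $|A|\le\mu/5\le n/5m$, so \eqref{fB}
applies. Moreover, $v_{B(A)}\ge\sum_\gb v_\gb-\sum_{\ga\in A}\mu_\ga$. Dividing by
$\Po(n;n)$ and using Lemma~\ref{L2}, we obtain
\begin{align*}
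|\E_ne^{\ii\gth N}|
&\le Ce^{-c_2\sum_\gb v_\gb}\prod_{K\text{-large }\ga}\bigl(1+2a_\ga e^{\mu_\ga/4}\bigr)\\
&\le C\exp\bigl(-cK^{-8}\gth^2V+Ce^{-K/2}V\bigr).
\end{align*}
Choose $K:=K_0|\gth|^{-1/16}$. Since $e^{-K/2}\le CK^{-40}$, the exponent is at most
$-(cK_0^{-8}-CK_0^{-40})|\gth|^{5/2}V$. A large absolute $K_0$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TP}]
Combine Lemmas \ref{L6} and \ref{L9} with Lemma~\ref{LF}.
\end{proof}

\begin{remark}
Theorem~\ref{TP} holds, with the same constants, for Patricia tries over any finite
alphabet, as considered in \cite{I}. Encode the letters by binary words of equal
length, and put $I_\ga:=0$ when $\ga$ does not encode a word in the original
alphabet. Then (P1) and (P2) still hold.
\end{remark}

\subsection{Memoryless sources}
For the sources in \cite{J}, the variance in our results may be replaced by the
mean.

\begin{corollary}\label{CP}
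Fix a memoryless source. Uniformly in $n$ and in all full binary trees $t$ with at
least two leaves,
\[
1+\Var N_t(\hTn)\asymp1+\E N_t(\hTn),
\]
with constants depending on $p$. Hence $N_{t_n}(\hTn)$ is asymptotically normal if
and only if its mean tends to infinity.
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{tp} and $V\le\mu$. The function
$x\mapsto\Po(e^x;m)$ is unimodal, is at most $m^{-1/2}$, and has integral $1/m$.
Along a chain, the numbers $\log\gl_\ga$ are at least $-\log\max(p,q)$ apart. The
sum of $a_\ga$ along any chain is therefore at most $C_pm^{-1/2}$. Hence
\[
V\ge\mu-2\sum_\gb a_\gb\sum_{\ga\supseteq\gb}a_\ga\ge\mu/2
\]
when $m\ge m_0(p)$, and we use \eqref{tp} again. For each of the finitely many
smaller $t$, the variance is $\Theta(n)$ by \cite[Theorem 3.1]{J}.
\end{proof}

Now fix $t$. By \cite[Theorem 3.1]{J},
$\E N_t(\hTn)=nH^{-1}\psi_{\mathsf E}(\log n)+o(n)$, where
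\[
H:=-p\log p-q\log q,\qquad
\psi_{\mathsf E}(x):=\frac{\pi_t}{m!}\sum_s\Gamma(m-s)e^{(s-1)x}.
\]
Here $\pi_t:=\P(I_\ga=1\mid M_\ga=m)>0$, and the sum is over the roots of
$p^s+q^s=1$ with $\Re s=1$. The source is \emph{periodic} if $\log p/\log q$ is
rational; otherwise the only such root is $s=1$.

\begin{theorem}\label{Tmean}
The estimate
\begin{equation}\label{tm}
\E N_t(\hTn)=nH^{-1}\psi_{\mathsf E}(\log n)+o(\sqrt n)
\end{equation}
holds if and only if $p^s+q^s=1$ has no root with $\frac12\le\Re s<1$. This
condition holds for $p=\frac12$. It holds for only finitely many $p$, all of them
periodic.
\end{theorem}

\begin{proof}
Constants may here depend on $p$ and $t$. The mean at intensity $\gl$ is
$\mu(\gl)=\pi_t\sum_\ga\Po(\gl P(\ga);m)$, and
$|\mu'(\gl)|=|\Cov(N,M)|/\gl\le1$. By \eqref{tp}, \eqref{tm} is therefore equivalent
to $e(\gl):=\mu(\gl)-\gl H^{-1}\psi_{\mathsf E}(\log\gl)=o(\sqrt\gl)$ for real
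$\gl\to\infty$. We have
\begin{equation}\label{mellin}
\int_0^\infty\mu(\gl)\gl^{-s-1}\dd\gl=\frac{\pi_t\Gamma(m-s)}{m!\,(1-p^s-q^s)},
\qquad1<\Re s<m.
\end{equation}

Suppose that $e(\gl)=o(\sqrt\gl)$. Then $\int_1^\infty e(\gl)\gl^{-s-1}\dd\gl$ is
analytic for $\Re s>\frac12$, and is $o((\Re s-\frac12)^{-1})$ as
$\Re s\downarrow\frac12$. The rest of the integral in \eqref{mellin} continues
meromorphically to $\Re s<m$, with poles only on $\Re s=1$, because
$\psi_{\mathsf E}$ is periodic or constant. So the right-hand side has no pole with
$\frac12\le\Re s<1$, and the condition is necessary.

Suppose next that the source is periodic and the condition holds. The roots lie
periodically on finitely many vertical lines. We apply Mellin inversion and move
the line of integration to a root-free line $\Re s=\frac12-\eps$, crossing only the
poles on $\Re s=1$; the exponential decay of $\Gamma$ justifies this. The residues
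sum to $\gl H^{-1}\psi_{\mathsf E}(\log\gl)$, so $e(\gl)=O(\gl^{1/2-\eps})$. For
$p=\frac12$ all roots have real part 1.

It remains to exclude a sequence $p_j\le\frac12$ of values satisfying the condition
that are either all distinct, or all equal and aperiodic. We may assume that
$p_j\to p_*$. Every root has $\Re s\le1$, with equality only if
$p^{\ii\Im s}=q^{\ii\Im s}=1$. It thus suffices to find roots with real parts
tending to 1 for which these two equalities do not both hold.

Let $p_*>0$. The ratios $\log q_j/\log p_j\in(0,1]$ are irrational or have
denominators tending to infinity. So there are real $\tau_j$ with
$p_j^{\ii\tau_j}=1$ and $1\ne q_j^{\ii\tau_j}\to1$. By Hurwitz's theorem there are
roots $s_j+\ii\tau_j$ with $s_j\to1$. For large $j$, the first equality would force
$\Im s_j=0$, and then the second fails.

Let $p_*=0$, and put $s=1+v/\log(1/p_j)$. Then
$(p_j^s+q_j^s-1)/p_j\to e^{-v}-1$ locally uniformly in $v$. Hence there are roots
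with $v\to2\pi\ii$. They satisfy $s\to1$ and $\Im s\ne0$, so $q_j^{\ii\Im s}\ne1$
for large $j$.
\end{proof}

\section{Compressed binary search trees}\label{SBST}

We now allow all $m\ge1$. Let $X_n:=N_\fS(\hB_n)$ and $X_0:=0$. Let $\chi_k$ be the
probability that $\cB_k$ has root degree different from 1 and compresses to a tree
in $\fS$. Put
\begin{equation}\label{hdef}
h(x):=\sum_{k\ge1}k\chi_kx^{k-1},\qquad
\hgb:=\int_0^1(1-x)^2h(x)\dd x=\sum_{k\ge1}\frac{2\chi_k}{(k+1)(k+2)}.
\end{equation}
The function $h$ is computed in \cite[Section 5.1]{J}. If $t_{\mathsf L}$ and
$t_{\mathsf R}$ are the two subtrees of the root of $t$, both empty when $m=1$, then
\begin{equation}\label{G}
h=\sum_{t\in\fS}G_{t_{\mathsf L}}G_{t_{\mathsf R}},\qquad G_\emptyset:=1,\qquad
G_t(x):=\int_0^xG_{t_{\mathsf L}}(v)G_{t_{\mathsf R}}(v)e^{2(x-v)}\dd v.
\end{equation}
Thus $h$ is a polynomial in $x$ and $e^{2x}$ with rational coefficients.

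\begin{theorem}\label{TB}
\textup{(i)} For all $n\ge1$ and $\fS$, we have $\E X_n=n\hgb+O(1)$ and
$1+\Var X_n\asymp1+n\hgb$. Unless $X_n$ is a.s.\ constant, it satisfies
\eqref{llt}--\eqref{cum}. All constants are absolute.

\textup{(ii)} For fixed $\fS$ there are constants $d_r$ such that, for every
$r\ge1$ and $R>1$,
\begin{equation}\label{tbc}
\kappa_r(X_n)=(n+1)d_r+O(R^{-n}),
\end{equation}
with an implicit constant depending on $\fS$, $r$ and $R$. Here $d_1=\hgb$, and
$d_2$ equals
\begin{equation}\label{var}
\hgam^2=\hgb+\hgb^2-4\iint_{0<v<x<1}(1-x)(1-v)^2h(x)h(v)\dd v\dd x>0.
\end{equation}
In particular, $(X_n-n\hgb)/\sqrt n\to N(0,\hgam^2)$ in distribution with all
moments, and $\hgam^2$ is a polynomial in $e^2$ with rational coefficients.
\end{theorem}

\begin{proof}
Let $f_n:=\E(1+z)^{X_n}$ and $F(x):=\sum_{n\ge0}f_nx^n$. If the root of $\cB_n$ is
counted in $X_n$, then no other node is. Hence
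$nf_n=\sum_{i=0}^{n-1}f_if_{n-1-i}+zn\chi_n$, that is, $F'=F^2+zh$. As in
\cite{FGM}, it follows that $F=-y'/y$, where
\[
y''=-zhy,\qquad y(0)=1,\quad y'(0)=-1.
\]
Equivalently, with $y_0(x):=1-x$,
\begin{equation}\label{volt}
y=y_0-z\mathcal Ty,\qquad \mathcal Ty(x):=\int_0^x(x-v)h(v)y(v)\dd v.
\end{equation}
The function $y$ is entire in $(x,z)$, and its zeros in $x$ are simple. If none of
them lies on $|x|=R$, the residue theorem gives
\begin{equation}\label{res}
f_n=\sum_{|\rho|<R,\ y(\rho)=0}\rho^{-n-1}+O\Bigl(R^{-n}\max_{|x|=R}|F(x)|\Bigr).
\end{equation}

\emph{Step 1: fixed $\fS$.} In this step constants may depend on $\fS$. Given $R>1$,
if $z$ is small, then $y$ has exactly one zero $\rho(z)$ in $|x|\le2R$. It is
analytic in $z$, and $\rho(0)=1$. By \eqref{res}, for large $n$,
\begin{equation}\label{qp}
\log f_n=-(n+1)\log\rho(z)+O(R^{-n}).
\end{equation}
With $z=e^w-1$, Cauchy's estimates give \eqref{tbc}. We also get \eqref{A} with
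$U=n+1$, since this is trivial for bounded $n$.

Write $\rho=1+\rho_1z+\rho_2z^2+\dotsb$, and insert this in
$y=y_0-z\mathcal Ty_0+z^2\mathcal T^2y_0-\dotsb$. We find
$\rho_1=-\mathcal Ty_0(1)=-\hgb$ and
\begin{align*}
\rho_2&=\hgb\int_0^1(1-v)h(v)\dd v+\iint_{v<x}(1-x)(x-v)(1-v)h(x)h(v)\dd v\dd x\\
&=2\iint_{v<x}(1-x)(1-v)^2h(x)h(v)\dd v\dd x.
\end{align*}
For the last equality, write the first term as the integral over $0<v<x<1$ of
$(1-x)(1-v)(2-x-v)h(x)h(v)$. Expanding $-\log\rho(e^w-1)$ gives $d_1=\hgb$ and
$d_2=\hgb+\hgb^2-2\rho_2$, which is the formula in \eqref{var}.

Now let $z=e^{\ii\gth}-1$ with $0<|\gth|\le\pi$, and let $k:=4m-1$. Then $X_k$ takes
each of the values 1 and 2 with positive probability: take a path above a tree in
$\fS$, or two such trees joined by a root. For $n>k$, the $k$ smallest items form a
fringe tree of $\cB_n$ with probability $1/(k+1)$. Given this and the rest of the
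tree, the fringe tree is distributed as $\cB_k$. When it contains a counted node,
none of its ancestors is counted. Consequently,
\begin{equation}\label{gap}
|f_n|\le1-c\gth^2,\qquad n>k.
\end{equation}
If $\hgam^2$ were 0, then $\Var X_n\to0$ by \eqref{tbc}, contradicting \eqref{gap}.
This completes the proof of (ii).

For the same $z$, the function $y$ has no zero in $|x|<1$, since $|f_n|\le1$. If it
had $j\ge1$ zeros on $|x|=1$, then by \eqref{res} the Ces\`aro means of $|f_n|^2$
would tend to $j$, again contradicting \eqref{gap}. By compactness and \eqref{res},
$|f_n|\le Ce^{-cn}$ uniformly for $\gth_0\le|\gth|\le\pi$, for any fixed $\gth_0>0$.
For $|\gth|\le\gth_0$ with $\gth_0$ small, \eqref{qp} and $\hgam^2>0$ give
$|f_n|\le Ce^{-cn\gth^2}$. Thus \eqref{B} holds, and Lemma~\ref{LF} proves (i) with
constants depending on $\fS$.

\emph{Step 2: large $m$.} There are finitely many $\fS$ for each $m$, so we may
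assume that $m$ exceeds a large absolute constant. Step 1 with $m=1$ shows that the
number of leaves of $\cB_k$ has all its point probabilities $O(k^{-1/2})$. Hence
$\chi_k\le Ck^{-1/2}$. Also, $\chi_k=0$ for $k<2m-1$. By \eqref{hdef},
\begin{equation}\label{eps}
\eps:=m\hgb\le Cm^{-1/2}.
\end{equation}

If $a\ge1$ and $0\le ax\le2$, then $e^{2(a-1)x}\le a^4$. Rescaling the integral in
\eqref{G}, we get by induction $G_t(ax)\le a^{5|t|}G_t(x)$, where $|t|$ is the number
of nodes. Hence $h(ax)\le a^{10m}h(x)$. Take $R:=1+1/m$. Then $h\ge ch(R)$ on
$[1-2/m,1]$, so \eqref{hdef} gives $h(R)\le Cm^3\hgb=Cm^2\eps$. Since $h$ has
non-negative coefficients and vanishes to order at least $m$ at 0,
\begin{equation}\label{hb}
|h(\tau x)|\le Cm^2\eps\,\tau^m,\qquad|x|\le R,\quad0\le\tau\le1.
\end{equation}

Let $\omega(x):=|1-x|+1/m$, and use the norm $\sup_{|x|\le R}|y(x)|/\omega(x)$. We
have $\omega(\tau x)\le(1+2m(1-\tau))\omega(x)$. Integrating along rays and using
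\eqref{hb}, we see that
\[
\|\mathcal T\|\le Cm^2\eps\int_0^1(1-\tau)\bigl(1+2m(1-\tau)\bigr)\tau^m\dd\tau
\le C\eps.
\]
For $|z|\le2$ and $|x|\le R$, \eqref{volt} therefore gives
\begin{equation}\label{yexp}
y=y_0+O(|z|\eps\omega)=y_0-z\mathcal Ty_0+O(|z|^2\eps^2\omega).
\end{equation}
On $|x|=R$ we have $\omega\le2|y_0|$. By Rouch\'e's theorem, $y$ has exactly one zero
$\rho$ in the disc, and \eqref{yexp} shows that $|\rho-1|\le C|z|\hgb$. Further,
$\mathcal Ty_0=O(\eps/m)$ for $|x-1|\le1/m$, so $(\mathcal Ty_0)'=O(\eps)$ for
$|x-1|\le1/2m$. Thus $\mathcal Ty_0(\rho)=\hgb+O(|z|\eps\hgb)$, and \eqref{yexp}
yields
\begin{equation}\label{rho}
-\log\rho=\hgb\bigl(z+O(\eps|z|^2)\bigr).
\end{equation}
On $|x|=R$ we also have $|y|\ge1/2m$ and $|y'|=|1+z\int_0^xhy|\le Cm$. By \eqref{res},
$f_n=\rho^{-n-1}+O(m^2e^{-n/2m})$.

If $n\ge8m\log m$, the error is $O(e^{-n/4m})$, while
$|\rho|^{-n-1}\ge e^{-6\eps n/m}\ge e^{-n/8m}$. Therefore
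\begin{equation}\label{modpo}
f_n=\bigl(1+O(1/m)\bigr)\exp\Bigl((n+1)\hgb\bigl(z+O(\eps|z|^2)\bigr)\Bigr),
\qquad|z|\le2,
\end{equation}
where both factors are analytic in $z$. This gives $\E X_n=n\hgb+O(1)$, and \eqref{A}
with $U:=1+n\hgb$. It gives \eqref{B} too, since $\Re z=-|z|^2/2$ for
$z=e^{\ii\gth}-1$.

If $n<8m\log m$, then $U\le2$ and \eqref{B} is trivial. The expected number of fringe
trees of $\cB_n$ with $k<n$ nodes is $2(n+1)/((k+1)(k+2))$, see \cite{HoJ}. Hence
\[
\P(X_n\ne0)\le\E X_n\le\chi_n+(n+1)\hgb\le Cm^{-1/2}\log m.
\]
Since $X_n\le n/m\le8\log m$, it follows that $|\E e^{wX_n}-1|\le1/2$ for
$|w|\le1/20$. This gives \eqref{A}, and Lemma~\ref{LF} completes the proof.
\end{proof}

\begin{corollary}
Let $\fS$ depend on $n$ in any way, and let $n\to\infty$. If $n\hgb\to\infty$, then
$X_n$ is asymptotically normal, with convergence of all moments. If
$n\hgb\to\nu<\infty$, then $X_n\to\Po(\nu)$ in distribution.
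\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{TB}(i). In the second case $m\to\infty$. If
$n\ge8m\log m$, use \eqref{modpo} and \eqref{eps}. Otherwise both $n\hgb$ and
$\P(X_n\ne0)$ tend to 0.
\end{proof}

\section{Examples}

\begin{example}
For the leaves of $\hB_n$ we have $h=1$ and $\hgb=\frac13$. Then \eqref{var} gives
$\hgam^2=\frac13+\frac19-\frac25=\frac2{45}$, the value found by Devroye \cite{Dev}.
\end{example}

\begin{example}
For the tree with two leaves, $h(x)=\frac14(e^{2x}-1)^2$ and
$\hgb=\frac1{128}e^4-\frac18e^2+\frac{233}{384}$, as in \cite{J}. Elementary
integration in \eqref{var} gives
\[
\hgam^2=-\frac{9}{32768}e^8+\frac{91}{13824}e^6-\frac{401}{8192}e^4
+\frac{137}{1536}e^2+\frac{867523}{4423680}\doteq0.0195.
\]
\end{example}

\begin{example}
Corollary~\ref{CP} is not uniform over all sources, so Theorem~\ref{TP} has to be
stated in terms of the variance. Let the bits be independent, the first $\ell$ of
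them unbiased and the others equal to 1 with probability $p$. Fix $n$ and let
$p\to0$. With probability tending to 1, the strings in each node of depth $\ell$
then form a comb, in which every internal node has a leaf as a child. Thus
$N_m(\hTn)$ converges in distribution to the number of these nodes that contain at
least $m$ strings. Taking $n$ large and then $p$ small, we can make the mean
arbitrarily close to $2^\ell$ and the variance arbitrarily close to 0.
\end{example}

\end{document}
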